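\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.35in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{statement}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\af}{\mathrm{af}}
\newcommand{\al}{\alpha}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Wz}{W_\af^I}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Affine Grassmannian $K$-theory by interpolation]{Schubert classes in the $K$-theory of the affine Grassmannian by interpolation}
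\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, Schilling, and Shimozono identified the Schubert bases of the $K$-homology and $K$-cohomology of the affine Grassmannian of $SL_n$ with the $K$-$k$-Schur functions and the affine stable Grothendieck polynomials. We give a short proof of their theorem, over the integers and with the Hopf structures included.

For any simple group, one commutation relation in the affine $K$-NilHecke ring identifies equivariant $K$-homology with the $K$-Peterson subalgebra. For $SL_n$, we deform the generating polynomial of the cyclically decreasing elements so that its values at $n$ points are translations. The rest follows by polynomial interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simply-connected simple complex group $G$ with maximal torus $T$, and write $\Gr_G$ for its affine Grassmannian. The $K$-homology $K_*(\Gr_G)$ and the $K$-cohomology $K^*(\Gr_G)$ are dual Hopf algebras with dual Schubert bases. For $G=SL_n$, Lam, Schilling, and Shimozono \cite{LSS} described both by symmetric functions, settling a conjecture from \cite{Lam:affStan}. Put $\La_{(n)}=\Z[h_1,\dots,h_{n-1}]$ and let $\hat\La^{(n)}$ be its dual. Their main theorem, stated in full as Theorem~\ref{T:main}, reads as follows.

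\begin{statement}[\cite{LSS}]
As Hopf algebras, $K_*(\Gr_{SL_n})\cong\La_{(n)}$ and $K^*(\Gr_{SL_n})\cong\hat\La^{(n)}$. The Schubert classes go to the $K$-$k$-Schur functions $g_v$ and the affine stable Grothendieck polynomials $G_v$, respectively.
\end{statement}

Our purpose is to prove this theorem more simply. We use no result of \cite{LSS} or of the work that builds on it. The quoted input is general material on Kac-Moody flag manifolds and loop groups, stated in Section~\ref{S:K}, and the self-duality of the Hopf algebra of symmetric functions.

\subsection{Peterson and Fomin-Stanley subalgebras}
Let $\K$ be the affine $K$-NilHecke ring, $\LL$ the centralizer of $R(T)$ in $\K$, and $\LL_0$ the $K$-affine Fomin-Stanley algebra. The first half of the proof shows, for every $G$, that
\[
K_T(\Gr_G)\cong\LL\qquad\text{and}\qquad K_*(\Gr_G)\cong\LL_0 .
\]
In \cite{LSS} the first isomorphism rests on the small torus GKM condition, whose proof requires explicit localization formulae and binomial identities for affine $SL_2$. The second rests in addition on the cohomological theory of \cite{Lam:Schub}. We obtain both from the commutation relation \eqref{E:Leibniz}. It shows that $\K$ is a free $\LL$-module with a basis indexed by the finite Weyl group. It also gives a test for a subalgebra of $\LL$ to be all of $\LL$.

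\subsection{$G=SL_n$ and an interpolation polynomial}
Let $\kappa_m$ be the sum of the cyclically decreasing elements of length $m$ in the affine $0$-Hecke ring. The second half of the proof consists of three facts:
\begin{enumerate}
\item[(a)] $\kappa_m\in\LL_0$;
\item[(b)] $\Delta(\kappa_m)=\sum_i\kappa_i\otimes\kappa_{m-i}$;
\item[(c)] $\LL_0$ is the polynomial ring on $\kappa_1,\dots,\kappa_{n-1}$.
\end{enumerate}
In \cite{LSS}, (a) is proved by a sign-reversing involution, (b) by a bijection on the terms of an expanded coproduct, and (c) by appeal to the basis theorem for affine Schur functions \cite{Lam:affStan,LM}.

We write down a polynomial $H(z)$ of degree less than $n$, with coefficients in $\K$, which specializes to $\sum_m\kappa_mz^m$ when equivariance is forgotten. Its values at $n$ points $z_1,\dots,z_n$ are translations, and this gives (a). Since translations are group-like, $H\otimes H-\Delta H$ is divisible by $\prod_j(z-z_j)$. This product specializes to $z^n$, which gives (b). The test mentioned above gives (c). The basis property of the $G_v$ comes out as a consequence.

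\subsection{Related work}
The rings $\K$, $\LL$, $\LL_0$, and the plan of passing through them, come from \cite{LSS} and its cohomological predecessors \cite{P,Lam:Schub}. So does the concluding duality argument. Zhong \cite{Zh} extended the GKM approach to oriented cohomology theories.

The operators $T_i*$ of Section~\ref{S:P} go back to Peterson \cite{P} in homology. In $K$-theory they appear in work of Kato \cite{Kato} and of Ikeda, Shimozono, and Yamaguchi \cite{ISY}. The latter authors build on the isomorphism $K_T(\Gr_G)\cong\LL$ of \cite{LSS} and use the operators to generate the Schubert basis. Here the operators serve to prove the isomorphism. The decomposition in Proposition~\ref{P:free}(2) is an algebraic form of the known topological splitting of the affine flag manifold as $\Gr_G\times G/B$; compare \cite{LLS,XZZ}. Proposition~\ref{P:present} is a version of the description of $\LL$ by a centralizer family in \cite{ISY} (see also \cite{BFM}), for which we give a direct proof.

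Closest to Section~\ref{S:A} is the work of Brahma \cite{Br}, who expresses the equivariant Pieri classes through translations by Lagrange interpolation. Lam and Shimozono \cite{LS} had given a formula of this kind in homology. Brahma recovers $\kappa_m$ by classifying the elements below translations of length $2n-2$ in Bruhat order, computing the equivariant coefficients, and specializing. The new step here is Lemma~\ref{L:key}. It removes a common Coxeter element from the translations and leaves words of length $n-1$, whose subwords are exactly the cyclically decreasing elements. No classification is then needed, and the coproduct comes with the formula. Geometrically, our $n$ translations are the fixed points on Bott's generating variety $\mathbb{P}^{n-1}\subset\Omega SU(n)$ \cite{Bott}.

\subsection*{Organization}
Section~\ref{S:K} collects definitions and background. Sections~\ref{S:P} and~\ref{S:FS} treat $\LL$ and $\LL_0$ for arbitrary $G$. Section~\ref{S:A} treats $SL_n$ and ends with the main theorem.

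\section{Affine $K$-NilHecke ring and affine Grassmannian}\label{S:K}

\subsection{Root data}
Let $P$, $Q^\vee$, and $W$ be the weight lattice, coroot lattice, and Weyl group of $G$. Let $\al_i$ and $r_i$ ($i\in I$) be the simple roots and reflections, and $\theta$ the highest root. The affine Weyl group $W_\af=W\ltimes Q^\vee$ has translations $t_\la$ ($\la\in Q^\vee$) and Coxeter generators $r_i$ for $i\in I_\af=I\cup\{0\}$, where $r_0=t_{\theta^\vee}r_\theta$. We put $\al_0=-\theta$ and
\[
\Wz=\{w\in W_\af\mid wr_i>w\text{ for all }i\in I\}.
\]
Write $R=R(T)=\Z[P]$, and let $F$ be its fraction field. The group $W_\af$ acts on $P$, $R$, and $F$ through its quotient $W$. The image of $r_i$ in $W$ is denoted $\bar r_i$. Thus $\bar r_0=r_\theta$, and $\bar r_i=r_i$ for $i\in I$.

\subsection{The rings $\K_0$ and $\K$}
Let $\K_F=\bigoplus_{w\in W_\af}Fw$ be the twisted group ring, in which $wq=(w\cdot q)w$ for $q\in F$. It acts on $F$, and we denote the action by a dot. For $i\in I_\af$ set
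\begin{equation}\label{E:T}
T_i=(1-e^{\al_i})^{-1}(r_i-1),\qquad\text{so that}\qquad r_i=1+(1-e^{\al_i})T_i .
\end{equation}
These Demazure operators preserve $R$ and satisfy $T_i^2=-T_i$ and the braid relations \cite{KK}. The product $T_w$ along a reduced word of $w$ is therefore well defined, and
\begin{equation}\label{E:rules}
T_wT_i=\begin{cases}T_{wr_i}&\text{if }wr_i>w,\\-T_w&\text{if }wr_i<w,\end{cases}
\qquad\qquad T_i\,q=(T_i\cdot q)+(r_i\cdot q)T_i .
\end{equation}
Expanding a reduced word gives
\begin{equation}\label{E:tri}
T_w\in F^\times w+\sum_{v<w}Fv .
\end{equation}
So the $T_w$ form a left $F$-basis of $\K_F$. We write $\psi^v(a)$ for the coefficient of $T_v$ in $a\in\K_F$. By \eqref{E:rules} we have subrings
\[
\K_0=\bigoplus_{w\in W_\af}\Z T_w,\qquad
\K=\bigoplus_{w\in W_\af}R\,T_w,\qquad
\K_\fin=\bigoplus_{u\in W}R\,T_u .
\]
The first two are the \emph{affine $0$-Hecke ring} and the \emph{affine $K$-NilHecke ring}. By \eqref{E:T}, $W_\af\subset\K$ and $W\subset\K_\fin$. For every $i\in I_\af$ the element
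\[
\bar T_i=(1-e^{\al_i})^{-1}(\bar r_i-1)
\]
lies in $\K_\fin$. Indeed, $\al_i=u\al_j$ for some $u\in W$ and $j\in I$, and then $\bar T_i=uT_ju^{-1}$.

\subsection{Schubert classes and fixed points}
Let $X$ and $\Gr_G$ be the thick affine flag manifold and the thick affine Grassmannian \cite{Kash}. They contain Schubert varieties $X_v$ ($v\in W_\af$) and $X_v^I$ ($v\in\Wz$) of codimension $\ell(v)$. For $v\in\Wz$, the sheaf $\OO_{X_v}$ is the pullback of $\OO_{X_v^I}$ along the fibration $X\to\Gr_G$. The paving by Schubert cells gives
\[
K^T(\Gr_G)=\prod_{v\in\Wz}R\,[\OO_{X_v^I}],\qquad
K^*(\Gr_G)=\prod_{v\in\Wz}\Z\,[\OO_{X_v^I}]_0 ;
\]
see \cite[\S2]{KS} and \cite[\S5.5]{CG}. The $K$-homology groups are by definition the continuous duals, with the dual bases:
\[
K_T(\Gr_G)=\bigoplus_{v\in\Wz}R\,\xi_v,\qquad
K_*(\Gr_G)=\bigoplus_{v\in\Wz}\Z\,\xi_v^0 .
\]

Let $p_i$ be the $\mathbb{P}^1$-fibration of $X$ attached to $i\in I_\af$. Kashiwara and Shimozono \cite[\S3]{KS} proved Demazure's formula in this setting: $p_i^*p_{i*}[\OO_{X_v}]$ equals $[\OO_{X_{vr_i}}]$ if $vr_i<v$, and $[\OO_{X_v}]$ otherwise. We recall how the standard localization formula follows.

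\begin{lem}\label{L:loc}
For $v\in\Wz$ and $w\in W_\af$, the restriction of $[\OO_{X_v^I}]$ to the fixed point indexed by $wW$ is $\psi^v(w)$.
\end{lem}

\begin{proof}
For any $v\in W_\af$, let $f^v:\K_F\to F$ be the left $F$-linear map whose value at $w$ is the restriction of $[\OO_{X_v}]$ to the point $w\in X$. The fiber of $p_i$ through $w$ has fixed points $w$ and $wr_i$, with nonzero tangent weights $w\al_i$ and $-w\al_i$. By the fixed point formula on this fiber, $p_i^*p_{i*}[\OO_{X_v}]$ restricts at $w$ to
\[
\frac{f^v(w)}{1-e^{-w\al_i}}+\frac{f^v(wr_i)}{1-e^{w\al_i}}=f^v\bigl(w(1+T_i)\bigr).
\]
Hence, for $a\in\K_F$, $f^v(aT_i)$ equals $f^{vr_i}(a)-f^v(a)$ if $vr_i<v$, and $0$ otherwise. By \eqref{E:rules} the $\psi^v$ obey the same recursion. Also $f^v(1)=\delta_{v,\id}=\psi^v(1)$, since $X_\id=X$ is the only Schubert variety through the base point. Induction on $\ell(w)$ gives $f^v(T_w)=\psi^v(T_w)$ for all $v$ and $w$, so $f^v=\psi^v$.
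\end{proof}

Restriction to the fixed point $t_\la W$ is thus the element
\begin{equation}\label{E:point}
i_\la^*=\sum_{v\in\Wz}\psi^v(t_\la)\,\xi_v\in K_T(\Gr_G).
\end{equation}

\subsection{Hopf structures}
Let $G_c\subset G$ be a maximal compact subgroup with maximal torus $T_c\subset T$. The based loop group $\Omega G_c$ is equivariantly weakly equivalent to the union $Y$ of the finite-dimensional Schubert varieties of $\Gr_G$. The point $t_\la W$ corresponds to the loop $\la:S^1\to T_c$ \cite[Ch.~8]{PS}.

By Kostant and Kumar \cite[\S3]{KK}, restriction to fixed points identifies the equivariant topological $K$-theory of $Y$ with the right $W$-invariant part of the dual of the $K$-NilHecke ring. This part consists of the possibly infinite combinations of the $\psi^v$ with $v\in\Wz$. Their statement is for the maximal torus of the Kac-Moody group. The cells of $Y$ are complex representations of that torus. So, by the Thom isomorphism, the $K$-group of each skeleton is free, and passing to $T_c$ or to the trivial group is extension of scalars.

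With Lemma~\ref{L:loc}, this identifies $K^T(\Gr_G)$ and $K^*(\Gr_G)$ with the $T_c$-equivariant and the ordinary $K$-theory of $\Omega G_c$. The identifications respect restriction to fixed points and forgetting equivariance. The Hopf structures are defined by the group law of $\Omega G_c$, and we need only two properties of them. First,
\begin{equation}\label{E:Hopf}
i_\la^*\,i_\mu^*=i_{\la+\mu}^*\qquad\text{and}\qquad\Delta(i_\la^*)=i_\la^*\otimes i_\la^* ,
\end{equation}
because the pointwise product of the loops $\la$ and $\mu$ is $\la+\mu$, and restriction to a point is a ring homomorphism. Second, let $\phi_0:R\to\Z$ be the homomorphism $e^\mu\mapsto1$, with kernel $\mm$. Then
\begin{equation}\label{E:forget}
K_*(\Gr_G)=K_T(\Gr_G)/\mm K_T(\Gr_G)
\end{equation}
as Hopf algebras, and $\xi_v^0$ is the image of $\xi_v$.

\section{$K$-Peterson subalgebra and equivariant $K$-homology}\label{S:P}

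The \emph{$K$-Peterson subalgebra} $\LL$ is the centralizer of $R$ in $\K$. Since $W$ acts faithfully on $P$, the centralizer of $R$ in $\K_F$ is the commutative group algebra $\LL_F=\bigoplus_{\la\in Q^\vee}Ft_\la$. Hence
\[
\LL=\K\cap\LL_F .
\]
As $\LL$ contains all translations, $F\otimes_R\LL=\LL_F$. We give $\LL_F$ its usual Hopf structure, with $\Delta(t_\la)=t_\la\otimes t_\la$.

\subsection{A commutation relation}
For $i\in I_\af$ and $b\in\LL_F$, define elements of $\LL_F$ by
\[
r_i*b=r_i\,b\,\bar r_i,\qquad T_i*b=(1-e^{\al_i})^{-1}(r_i*b-b).
\]
Then in $\K_F$ we have
\begin{equation}\label{E:Leibniz}
T_i\,b=T_i*b+(r_i*b)\,\bar T_i .
\end{equation}
To check this, multiply on the left by $1-e^{\al_i}$, which commutes with $r_i*b$. Both sides become $r_ib-b$.

Call an $R$-submodule $A\subset\LL_F$ \emph{stable} if $1\in A$ and $T_i*A\subset A$ for all $i\in I_\af$.

\begin{prop}\label{P:free}\mbox{}
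\begin{enumerate}
\item $\LL$ is the smallest stable submodule of $\LL_F$.
\item $\K=\bigoplus_{u\in W}\LL\,T_u$.
\end{enumerate}
\end{prop}

\begin{proof}
If $b\in\LL$, then $T_i*b=T_ib-r_ib\bar r_i\bar T_i$ lies in $\K\cap\LL_F=\LL$. So $\LL$ is stable.

Let $A$ be any stable submodule. For $b\in A$ we have $r_i*b=b+(1-e^{\al_i})(T_i*b)\in A$. By \eqref{E:Leibniz}, the module $A\K_\fin=\sum_{u\in W}A\,T_u$ is closed under left multiplication by each $T_i$. It is also closed under $R$ and contains $1$. Therefore
\[
\K\subset\sum_{u\in W}A\,T_u .
\]
Now $W$ is a basis of $\K_F$ as a left $\LL_F$-module, and by \eqref{E:tri} so is $\{T_u\mid u\in W\}$. Comparing coefficients of $T_\id$ gives $\LL\subset A$. Taking $A=\LL$ gives (2).
\end{proof}

\subsection{The Schubert basis of $\LL$}
Consider the left ideal $\JJ=\sum_{i\in I}\K T_i$. By \eqref{E:rules} and Proposition~\ref{P:free}(2),
\begin{equation}\label{E:J}
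\JJ=\bigoplus_{w\in W_\af\setminus\Wz}R\,T_w=\bigoplus_{u\in W\setminus\{\id\}}\LL\,T_u,
\qquad\text{and so}\qquad\K=\LL\oplus\JJ .
\end{equation}

\begin{thm}\label{T:L}
For each $v\in\Wz$, the coset $T_v+\JJ$ contains exactly one element $k_v$ of $\LL$. The $k_v$ form an $R$-basis of $\LL$. The Hopf structure of $\LL_F$ restricts to $\LL$, and $\xi_v\mapsto k_v$ defines an isomorphism $k:K_T(\Gr_G)\to\LL$ of Hopf algebras over $R$.
\end{thm}

\begin{proof}
By \eqref{E:J}, $\LL$ maps isomorphically onto $\K/\JJ$, which is free on the $T_v$ with $v\in\Wz$. This proves the first two claims, and shows that $b=\sum_{v\in\Wz}\psi^v(b)k_v$ for all $b\in\LL$. Taking $b=t_\la$ and comparing with \eqref{E:point}, we get $k(i_\la^*)=t_\la$. The $t_\la$ form a basis of $\LL_F$, so by \eqref{E:Hopf} the map $F\otimes_Rk$ is a Hopf isomorphism onto $\LL_F$. It carries the free $R$-module $K_T(\Gr_G)$ onto $\LL$, and the remaining claims follow.
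\end{proof}

\section{$K$-affine Fomin-Stanley algebra and non-equivariant $K$-homology}\label{S:FS}

Extend $\phi_0$ to a map $\K\to\K_0$ by $\phi_0(\sum q_wT_w)=\sum\phi_0(q_w)T_w$. Its kernel is the right ideal $\mm\K$, which contains each $r_i-1$. Consequently
\begin{equation}\label{E:phi}
\phi_0(q\,w\,a)=\phi_0(q)\,\phi_0(a)\qquad\text{for $q\in R$, $w\in W_\af$, $a\in\K$.}
\end{equation}
The \emph{$K$-affine Fomin-Stanley algebra} is
\[
\LL_0=\{a\in\K_0\mid\phi_0(aq)=\phi_0(q)\,a\text{ for all }q\in R\}.
\]
To compare it with $\LL$ we need a classical fact about the finite Weyl group. The argument is in the manner of Demazure \cite{Dem}.

\begin{lem}\label{L:indep}
The maps $R\to\Z$ given by $q\mapsto\phi_0(T_u\cdot q)$, for $u\in W$, are linearly independent.
\end{lem}

\begin{proof}
Let $w_0\in W$ be the longest element, $N$ its length, and $D=e^{-\rho}\prod_{\al>0}(1-e^\al)$ the Weyl denominator. Then $D$ is $W$-alternating and lies in $\mm^N$. The Leibniz rule in \eqref{E:rules} gives $T_i\cdot\mm^d\subset\mm^{d-1}$, so $\phi_0(T_x\cdot D)=0$ for $x\in W\setminus\{w_0\}$. From $T_ir_i=-T_i$ we get $T_{w_0}r_i=-T_{w_0}$ for all $i\in I$. Reading off the coefficient of $w_0$ from a reduced word, we conclude that
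\[
T_{w_0}=\prod_{\al>0}(1-e^\al)^{-1}\sum_{x\in W}(-1)^{N-\ell(x)}x,
\qquad\text{whence}\qquad\phi_0(T_{w_0}\cdot D)=(-1)^N|W| .
\]
Given a nontrivial linear relation, let $u$ be a longest element occurring in it, and evaluate at $q=T_{u^{-1}w_0}\cdot D$. If $u'\neq u$ and $\ell(u')\le\ell(u)$, then $T_{u'}T_{u^{-1}w_0}=\pm T_x$ with $x\ne w_0$. So the term of $u$ is the only nonzero term, a contradiction.
\end{proof}

\begin{thm}\label{T:L0}
The map $\phi_0$ induces a ring isomorphism $\LL/\mm\LL\to\LL_0$.
\end{thm}

\begin{proof}
Let $b\in\LL$ and $a\in\K$. Since $b$ commutes with $\mm$, we have
\[
\phi_0(b)\,a\equiv ba\equiv b\,\phi_0(a)\equiv\phi_0(b)\phi_0(a)\pmod{\mm\K}.
\]
So $\phi_0$ is multiplicative on $\LL$, and taking $a\in R$ shows that $\phi_0(\LL)\subset\LL_0$. By \eqref{E:J} we have $\mm\K=\mm\LL\oplus\mm\JJ$, so the kernel of $\phi_0$ on $\LL$ is $\mm\LL$.

For surjectivity, take $a\in\LL_0$ and write $a=\sum_{u\in W}b_uT_u$ with $b_u\in\LL$. Let $q\in R$. The coefficient of $T_\id$ in $T_uq\in\K_\fin$ is $T_u\cdot q$, as one sees by acting on $1$. The component of $aq-qa$ in $\LL$ is therefore $\sum_{u\ne\id}(T_u\cdot q)\,b_u$. Since $aq-qa\in\mm\K$, we obtain
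\[
\sum_{u\neq\id}\phi_0(T_u\cdot q)\,\phi_0(b_u)=0\qquad\text{for all }q\in R.
\]
Lemma~\ref{L:indep}, applied to each coordinate of $\K_0$, gives $\phi_0(b_u)=0$ for $u\neq\id$. Hence $a=\phi_0(a)=\phi_0(b_\id)$.
\end{proof}

Thus $\LL_0$ is a commutative Hopf algebra with basis $\{\phi_0(k_v)\mid v\in\Wz\}$. Its coproduct is the reduction modulo $\mm$ of the left $R$-linear coproduct determined by $w\mapsto w\otimes w$, so it is the one used in \cite{LSS}. Theorem~\ref{T:L} and \eqref{E:forget} now give the following.

\begin{cor}\label{C:k0}
The assignment $\xi_v^0\mapsto\phi_0(k_v)$ defines a Hopf isomorphism $k_0:K_*(\Gr_G)\to\LL_0$.
\end{cor}

\section{Interpolation and Grothendieck polynomials for $SL_n$}\label{S:A}

From now on $G=SL_n$ with $n\ge2$. We identify $I_\af$ with $\Z/n\Z$, and roots with coroots. Let $\ve_i$ ($i\in\Z/n\Z$) be the coordinate characters of $T$, and put $a_i=e^{\ve_i}$. These are $n$ distinct units of $R$. For every $i$, including $i=0$, we have $e^{\al_i}=a_i/a_{i+1}$, and $r_i$ acts on $R$ by exchanging $a_i$ and $a_{i+1}$.

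\subsection{Cyclically decreasing elements and translations}
For a proper subset $J\subsetneq\Z/n\Z$, let $T_J$ be the product of the $T_i$ with $i\in J$ in \emph{cyclically decreasing} order. This means that $T_{i+1}$ stands to the left of $T_i$ whenever both occur. All such orders give the same product. Following \cite{Lam:affStan}, set
\[
\kappa_m=\sum_{|J|=m}T_J\in\K_0\qquad(0\le m\le n-1).
\]
Put $c=r_{n-1}\cdots r_2r_1\in W$, so that $c\cdot a_i=a_{i-1}$. Put $\tau_j=t_{\ve_j-\ve_1}$ for $j\in\Z/n\Z$. Then $\tau_1=1$, and $\tau_2,\dots,\tau_n$ form a basis of the group of translations.

\begin{lem}\label{L:key}
For $1\le j\le n$,
\[
\tau_j=\sum_{J\subsetneq\Z/n\Z}\ \prod_{i\in J}\Bigl(1-\frac{a_{i+1}}{a_j}\Bigr)\,c^{-1}T_J .
\]
\end{lem}

\begin{proof}
For $j\le i\le j+n-1$ let $d_i=r_{j+n-2}\cdots r_{i+1}r_i$, where $d_{j+n-1}=1$. We first check that $d_j=c\,\tau_j$. This is clear for $j=1$. For $j\ge2$, the word $d_j$ contains the letter $r_n=r_0=r_\theta t_{\ve_n-\ve_1}$ once, followed by $r_{n-1}\cdots r_j$. Moving the translation to the right end turns it into $\tau_j$, so $d_j\tau_j^{-1}\in W$. Since $d_j$ sends each $a_i$ to $a_{i-1}$, this element of $W$ is $c$.

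For $j\le i\le j+n-2$, the element $d_{i+1}$ fixes $a_i$ and sends $a_{i+1}$ to $a_{j-1}$. By \eqref{E:T},
\[
d_i=d_{i+1}r_i=d_{i+1}+\Bigl(1-\frac{a_i}{a_{j-1}}\Bigr)d_{i+1}T_i .
\]
Descending induction on $i$ gives
\[
c\,\tau_j=d_j=\sum_J\ \prod_{i\in J}\Bigl(1-\frac{a_i}{a_{j-1}}\Bigr)T_J ,
\]
summed over the subsets $J$ that omit $j-1$. We may sum over all proper subsets instead, because the product vanishes when $j-1\in J$. Now multiply on the left by $c^{-1}$.
\end{proof}

The right side of the lemma depends on $j$ only through $a_j$, which we replace by a variable. With $z$ a central indeterminate, define $H_0,\dots,H_{n-1}\in\K$ by
\begin{equation}\label{E:H}
H(z)=\sum_{m=0}^{n-1}z^mH_m=\sum_{J\subsetneq\Z/n\Z}\ \prod_{i\in J}\Bigl(1-(1-z)\frac{a_{i+1}}{a_1}\Bigr)\,c^{-1}T_J .
\end{equation}
The elements $z_j=1-a_1/a_j$, for $1\le j\le n$, are distinct and lie in $\mm$. Lemma~\ref{L:key} says that
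\begin{equation}\label{E:values}
\sum_{m=0}^{n-1}z_j^m\,H_m=\tau_j\qquad(1\le j\le n).
\end{equation}
The case $j=1$ gives $H_0=1$.

\begin{prop}\label{P:member}
We have $H_m\in\LL$ and $\phi_0(H_m)=\kappa_m$. In particular the $\kappa_m$ lie in $\LL_0$ and commute with one another.
\end{prop}

\begin{proof}
The Vandermonde matrix $(z_j^m)$ is invertible over $F$, so \eqref{E:values} shows that $H_m\in\K\cap\LL_F=\LL$. By \eqref{E:phi}, $\phi_0$ sends the term of \eqref{E:H} indexed by $J$ to $z^{|J|}T_J$.
\end{proof}

\subsection{The coproduct}

\begin{prop}\label{P:coprod}
In $\LL_0$ we have $\Delta(\kappa_m)=\sum_{i=0}^m\kappa_i\otimes\kappa_{m-i}$ for $0\le m\le n-1$.
\end{prop}

\begin{proof}
Since $\LL$ is free over $R$, the ring $B=\LL\otimes_R\LL$ embeds in the domain $\LL_F\otimes_F\LL_F$. By \eqref{E:values}, the polynomial $H(z)\otimes H(z)-\Delta(H(z))\in B[z]$ vanishes at $z_1,\dots,z_n$. It is therefore divisible in $B[z]$ by $\prod_j(z-z_j)$. Its reduction modulo $\mm$ is then divisible by $z^n$. Take the coefficient of $z^m$.
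\end{proof}

\subsection{Polynomial generators}

\begin{prop}\label{P:present}
The elements $H_1,\dots,H_{n-1}$ are algebraically independent over $R$, and
\[
\LL=R[H_1,\dots,H_{n-1}][\tau_2^{-1},\dots,\tau_n^{-1}] .
\]
\end{prop}

\begin{proof}
By \eqref{E:values}, the ring $R[H_1,\dots,H_{n-1}]$ contains the $n-1$ elements $\tau_2,\dots,\tau_n$, which are algebraically independent over $F$. The first claim follows by comparing transcendence degrees. Let $A\subset\LL$ be the ring on the right side; it contains all translations. By Proposition~\ref{P:free}(1) it suffices to show that $A$ is stable.

Put $\tilde H(y)=H(1-a_1y)=\sum_my^m\tilde H_m$, so that $\tilde H(a_j^{-1})=\tau_j$. This change of variable is invertible over $R$. So $A$ is generated as a ring by the elements $e^\mu$, $t_\la$, and $\tilde H_m$.

Fix $i\in\Z/n\Z$. Write $\al=\al_i$, and let $s=\bar r_i$, the transposition of $i$ and $i+1$. The difference $\tau_i-\tau_{i+1}=\tilde H(a_i^{-1})-\tilde H(a_{i+1}^{-1})$ is divisible in $A$ by $a_i^{-1}-a_{i+1}^{-1}=a_i^{-1}(1-e^\al)$. Since $t_\al=\tau_i\tau_{i+1}^{-1}$, we get
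\begin{equation}\label{E:cong}
t_\al\equiv e^\al\equiv1\pmod{(1-e^\al)A}.
\end{equation}

Let $\sigma$ be the ring automorphism $b\mapsto sbs$ of $\LL_F$. The polynomials $\sum_my^m\sigma(\tilde H_m)$ and $\tau_{s(1)}^{-1}\tilde H(y)$ have degree less than $n$. For each $j$, both take the value $\tau_{s(j)}\tau_{s(1)}^{-1}$ at $y=a_{s(j)}^{-1}$. Hence they are equal:
\[
\sigma(\tilde H_m)=\tau_{s(1)}^{-1}\tilde H_m .
\]
Here $\tau_{s(1)}=t_{s\ve_1-\ve_1}$ is a power of $t_\al$. Likewise $\sigma$ multiplies $t_\la$ by a power of $t_\al$, and $e^\mu$ by a power of $e^\al$. By \eqref{E:cong}, $\sigma$ preserves $A$ and induces the identity on $A/(1-e^\al)A$.

Finally, let $b\in A$. Then $r_i*b$ equals $\sigma(b)$ if $i\ne0$, and $t_\al^{-1}\sigma(b)$ if $i=0$. In both cases $r_i*b-b\in(1-e^\al)A$, which says that $T_i*b\in A$.
\end{proof}

\begin{cor}\label{C:poly}
$\LL_0$ is the polynomial ring over $\Z$ on the generators $\kappa_1,\dots,\kappa_{n-1}$.
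\end{cor}

\begin{proof}
By Proposition~\ref{P:present}, $\LL$ is the localization of the polynomial ring $R[H_1,\dots,H_{n-1}]$ at the polynomials $\tau_j=1+\sum_{m\ge1}z_j^mH_m$. Each of these reduces to $1$ modulo $\mm$. Localization commutes with reduction, so $\LL/\mm\LL$ is the polynomial ring over $\Z$ on the images of $H_1,\dots,H_{n-1}$. Apply Theorem~\ref{T:L0} and Proposition~\ref{P:member}.
\end{proof}

\subsection{Symmetric functions}
The ring $\La_{(n)}=\Z[h_1,\dots,h_{n-1}]$ is a Hopf subalgebra of the symmetric functions, with $\Delta(h_m)=\sum_ih_i\otimes h_{m-i}$. From here on $\la$ and $\mu$ denote partitions. Let $\hat\La^{(n)}=\prod_{\la_1<n}\Z\,m_\la$ be the graded completion of the quotient of the symmetric functions by the ideal spanned by the $m_\la$ with $\la_1\ge n$. The Hall pairing $\ip{h_\la}{m_\mu}=\delta_{\la\mu}$ exchanges product and coproduct \cite[Ch.~I]{Mac}. It identifies $\hat\La^{(n)}$ with the dual Hopf algebra $\Hom_\Z(\La_{(n)},\Z)$.

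The \emph{affine stable Grothendieck polynomials} $G_w$, for $w\in W_\af$, are defined in \cite{Lam:affStan} by
\begin{equation}\label{E:G}
\prod_{i\ge1}\Bigl(\sum_{m=0}^{n-1}x_i^m\kappa_m\Bigr)=\sum_{w\in W_\af}G_w(x)\,T_w .
\end{equation}
By Proposition~\ref{P:member} there is a ring homomorphism $\varphi:\La_{(n)}\to\LL_0$ with $\varphi(h_m)=\kappa_m$, and the left side of \eqref{E:G} equals $\sum_{\la_1<n}m_\la(x)\,\varphi(h_\la)$. So $G_w$ is symmetric and may be regarded as an element of $\hat\La^{(n)}$, and
\begin{equation}\label{E:pair}
\ip{f}{G_w}=\psi^w(\varphi(f))\qquad\text{for all }f\in\La_{(n)} .
\end{equation}
The \emph{$K$-$k$-Schur functions} (with $k=n-1$) are the elements $g_v\in\La_{(n)}$ such that $\ip{g_v}{G_w}=\delta_{vw}$ for $v,w\in\Wz$. Their existence and uniqueness are proved along with the theorem.

\subsection{The main theorem}

\begin{thm}\label{T:main}
We have $\hat\La^{(n)}=\prod_{v\in\Wz}\Z\,G_v$, and the $g_v$ are well defined and form a basis of $\La_{(n)}$. Moreover, with $v$ ranging over $\Wz$:
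\begin{enumerate}
\item $\varphi:\La_{(n)}\to\LL_0$ is an isomorphism of Hopf algebras, and $\varphi(g_v)=\phi_0(k_v)$.
\item $k_0^{-1}\circ\varphi:\La_{(n)}\to K_*(\Gr_{SL_n})$ is an isomorphism of Hopf algebras taking $g_v$ to $\xi_v^0$.
\item Its transpose $K^*(\Gr_{SL_n})\to\hat\La^{(n)}$ is an isomorphism of Hopf algebras taking $[\OO_{X_v^I}]_0$ to $G_v$.
\item Under (2) and (3), the pairing of $K$-homology with $K$-cohomology becomes the Hall pairing.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{C:poly}, $\varphi$ is a ring isomorphism. By Proposition~\ref{P:coprod} it respects coproducts. It then respects counits and antipodes, since these are determined by the product and coproduct.

The elements $\varphi^{-1}(\phi_0(k_v))$ form a basis of $\La_{(n)}$. For $v,w\in\Wz$, equation \eqref{E:pair} and Theorem~\ref{T:L} give
\[
\ip{\varphi^{-1}(\phi_0(k_v))}{G_w}=\psi^w(\phi_0(k_v))=\delta_{vw}.
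\]
So the $G_w$ with $w\in\Wz$ are the coordinate functionals of this basis. It follows that $\hat\La^{(n)}=\prod_{v\in\Wz}\Z\,G_v$, and that $g_v=\varphi^{-1}(\phi_0(k_v))$ is the unique solution of the equations defining $g_v$. This proves the first assertion and (1).

Corollary~\ref{C:k0} now gives (2). The Hopf algebras $K^*(\Gr_{SL_n})$ and $\hat\La^{(n)}$ are the $\Z$-duals of the two sides of (2). The elements $[\OO_{X_v^I}]_0$ and $G_v$ are the coordinate functionals of the bases $\{\xi_v^0\}$ and $\{g_v\}$. Transposing (2) therefore gives (3) and (4).
\end{proof}

\begin{ex}
Let $n=2$ and $\al=\al_1$. Then $c=r_1$, and \eqref{E:H} gives
\[
H_1=r_1T_0+e^{-\al}r_1T_1=T_0+T_1+(1-e^\al)T_1T_0 .
\]
Equation \eqref{E:values} for $j=2$ reads $t_{-\al}=1+(1-e^\al)H_1$, and $\LL=R[H_1,t_\al]$. One finds $k_{r_0}=e^\al t_\al H_1$ and $k_{r_1r_0}=t_\al H_1(1+H_1)$. Applying $\phi_0$ gives $g_{r_0}=h_1$ and $g_{r_1r_0}=h_1+h_1^2$, in agreement with the tables of \cite{LSS}.
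\end{ex}

\end{document}
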